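\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{goal}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\one}{\mathbf 1}
\title{Small sums of five roots of unity:\\subexponential separation outside one family, and the exponent $7/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a nonzero sum of five $N$th roots of unity has modulus at least $\exp(-CN^{3/4})$, unless the five roots are symmetric under a reflection. The bound is unconditional, holds for every $N$, and has no exceptional conjugates. A symmetric sum is a root of unity times $1+2\cos(2\pi a/N)+2\cos(2\pi b/N)$. Cheng's subexponential conjecture for this one family is therefore equivalent to subexponential separation for all five-term sums of prime order. The proof moves a very small sum to a nearby algebraic equilateral pentagon, and then uses a complete classification of the curves of such pentagons that lie in two-dimensional algebraic subgroups. As a companion result, we construct for every large $N$ five distinct $N$th roots of unity whose sum has modulus of order $N^{-7/4}$, improving Barber's exponent $4/3$. The conjecture for symmetric sums remains open.
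\end{abstract}

\section{Introduction}
How close can five roots of unity come to cancelling without cancelling exactly? Write $\zeta_N=\exp(2\pi i/N)$ and, following Myerson \cite{Myerson}, let $f(k,N)$ be the least modulus of a nonzero sum of $k$ $N$th roots of unity. The value of $f(k,N)$ is known for $k\le4$. At $k=5$ the picture changes. A polynomial lower bound is expected, but the standard argument gives only an exponential one: the sum is a nonzero algebraic integer whose conjugates have modulus at most $5$, so
\[
 f(5,N)\ge5^{-\varphi(N)}.
\]
Tao \cite{Tao} drew attention to this gap. It is still not known whether $f(5,N)\ge\exp(-o(N))$.

This paper proves such a bound, with a power saving, for every five-term sum outside one explicit two-parameter family. It also improves the upper bound for $f(5,N)$.

\subsection{Motivation from separation at every embedding}
A lower bound for a sum is a guarantee about precision: it says how many digits suffice to tell the sum from zero. For identity testing it can be enough to have the guarantee at most conjugates, and Cheng \cite{Cheng} explains how an exceptional-set estimate would be used for that purpose. To evaluate a prescribed sum, one needs the guarantee at a prescribed embedding.

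The same is true of norms. A single conjugate of size $\exp(-cN)$ changes the exponential growth rate of the norm, however well the other conjugates behave. This is the obstacle in the work of Lind--Schmidt--Verbitskiy \cite{LSV}, Dimitrov \cite{Dimitrov}, and Dimitrov--Habegger \cite{DH} on averages of $\log|P|$ over torsion points. We therefore look for bounds without exceptional conjugates or exceptional orders.

\subsection{Earlier bounds and the role of symmetry}
For distinct roots of prime order, Konyagin--Lev \cite{KL} improved the base of the exponential in the norm bound. Several results give more at the price of exceptions. Habegger \cite[Theorem~7]{Hab} proved a polynomial bound outside a sparse set of prime orders. Dimitrov \cite{Dimitrov} proved a subexponential bound with boundedly many exceptions at each order, for sums without very small subsums. Cheng \cite{Cheng} studied the real sums
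\[
 \alpha_N(a,b)=1+\zeta_N^a+\zeta_N^{-a}+\zeta_N^b+\zeta_N^{-b}.
\]
He proved a quasipolynomial bound outside polylogarithmically many embeddings. He also proved a subexponential bound for fixed-length sums of distinct roots of prime order, assuming a uniform $abc$ conjecture for number fields.

The closest work to ours is \cite{DH}, together with Habegger's paper on Gaussian periods \cite{HabGauss}. Both exploit the fact that if $\sum z_i$ is small and all $|z_i|=1$, then $\sum z_i^{-1}$ is small too. When the two equations are independent, one can reduce to one variable and apply a theorem on unlikely intersections of Bombieri--Masser--Zannier \cite{BMZ}. For the polynomials called essentially atoral, Dimitrov and Habegger obtain in this way a saving over the norm bound which is a small power of the length of the shortest multiplicative relation among the coordinates. There is no saving along a fixed relation, such as $z_0z_1=z_2z_3$. One must then restrict to the subgroup defined by that relation, where the two equations may cease to be independent. To treat all five-term sums one has to know on which subgroups this happens. We determine them.

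On the side of constructions, Barber \cite{Barber} proved $f(5,N)\ll N^{-4/3}$ for all $N$ by perturbing a regular pentagon. Kalogirou \cite{Kalogirou} obtained, among other bounds, $f(7,N)\ll N^{-3/2}$ and $f(11,N)\ll N^{-5/3}$. He also gave a product identity showing $f(5,N)\ll N^{-2}$ when $6\mid N$.

\subsection{The goal, the main theorem, and a companion construction}
Call $(z_0,\ldots,z_4)$ \emph{symmetric} if, after renumbering,
\begin{equation}\label{eq:sym}
 z_0^2=z_1z_2=z_3z_4 .
\end{equation}
For points of the unit circle, this says that some reflection of the circle preserves the five points, counted with multiplicity. A symmetric sum of $N$th roots of unity equals $z_0\,\alpha_N(a,b)$ for some $a,b$. The following is Cheng's subexponential conjecture \cite[Section~1.3]{Cheng}.

\begin{goal}[Cheng]
For every $\varepsilon>0$ and all sufficiently large primes $p$, one has $|\alpha_p(a,b)|\ge\exp(-\varepsilon p)$ whenever $a,b\not\equiv0$ and $a\not\equiv\pm b\pmod p$.
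\end{goal}

We have not been able to prove this conjecture. Our main theorem shows that it is all that remains of the subexponential problem for five terms at prime order.

\begin{maintheorem}\label{thm:lower}
There is an absolute constant $C>0$ with the following property. Let $N\ge1$, and let $z_0,\ldots,z_4$ be $N$th roots of unity with nonzero sum. If $(z_0,\ldots,z_4)$ is not symmetric, then
\[
 |z_0+z_1+z_2+z_3+z_4|\ge\exp(-CN^{3/4}).
\]
\end{maintheorem}

The roots need not be distinct, and $N$ need not be prime. Condition \eqref{eq:sym} is Galois invariant, so the bound holds at every embedding.

For a prime $p$, let $\ell_p(a,b)$ be the least value of $\max(|u|,|v|)$ over the integers $u,v$ such that $(a,b)\equiv t(u,v)\pmod p$ for some integer $t$. The pigeonhole principle gives $\ell_p(a,b)\le2\sqrt p$.

\begin{corollary}\label{cor:reduction}
For every $\varepsilon>0$ there is $c>0$ such that, for all large primes $p$, any sum of five $p$th roots of unity of modulus less than $\exp(-\varepsilon p)$ is a root of unity times some $\alpha_p(a,b)$ with
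\[
 \ell_p(a,b)\ge c\sqrt p/\log p .
\]
In particular, Cheng's conjecture is equivalent to $f(5,p)\ge\exp(-o(p))$ as $p\to\infty$ through primes.
\end{corollary}

The companion result concerns the other side of Myerson's problem.

\begin{maintheorem}\label{thm:upper}
For every sufficiently large $N$ there are five distinct $N$th roots of unity, not symmetric, whose sum has modulus $\asymp N^{-7/4}$. There are also five distinct symmetric roots whose sum has modulus $\asymp N^{-3/2}$. Moreover, $f(k,N)\ll_kN^{-7/4}$ for every $k\ge5$.
\end{maintheorem}

Thus, for large $N$, the least modulus of a nonzero, nonsymmetric five-term sum lies between $\exp(-CN^{3/4})$ and $CN^{-7/4}$. Theorem~\ref{thm:upper} improves Barber's bound for $k=5$ and Kalogirou's bounds for $k=7$ and $k=11$.

Section~\ref{sec:surface} contains the classification, which is the main new ingredient. Section~\ref{sec:tools} collects one-variable estimates, and Section~\ref{sec:proof} proves Theorem~\ref{thm:lower}. Section~\ref{sec:symmetric} deduces the corollary. Section~\ref{sec:upper}, which is independent of the others, proves Theorem~\ref{thm:upper}. Implied constants are absolute unless a subscript says otherwise.

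\section{Curves on the surface of equilateral pentagons}\label{sec:surface}
Identify $\Gm^4$ with the set of points $x=(x_0:\cdots:x_4)$ having no zero coordinate. A \emph{monomial} is a function $x^w=\prod x_i^{w_i}$ with $w\in\Z^5$ and $\sum w_i=0$. Put
\[
 \Sigma=\Bigl\{x\in\Gm^4:\ \sum_{i=0}^4x_i=0,\quad\sum_{i=0}^4x_i^{-1}=0\Bigr\}.
\]
The points of $\Sigma$ with all $|x_i|=1$ are the closed equilateral pentagons, up to rotation. The first equation defines an irreducible hypersurface, and the second fails at its point $(1:1:1:1:-4)$. Hence every irreducible component of $\Sigma$ is a surface.

For each way of writing $\{0,\ldots,4\}=\{i,j,l,m,n\}$, the set $\Sigma$ contains the curves
\begin{align}
 &x_i=-x_j,\qquad (x_l:x_m:x_n)=(1:\omega:\omega^2),\tag{L}\label{eq:L}\\
 &x_i^2=x_jx_l=x_mx_n,\qquad x_0+\cdots+x_4=0,\tag{R}\label{eq:R}
\end{align}
where $\omega$ is a primitive cube root of unity. Each curve of type \eqref{eq:R} is a copy of $1+u+u^{-1}+v+v^{-1}=0$. There are finitely many curves of these two types.

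\subsection{The classification}

\begin{proposition}\label{prop:curves}
Let $Y\subset\Sigma$ be an irreducible curve contained in an algebraic subgroup of dimension at most $2$. Then $Y$ is contained in a curve of type \eqref{eq:L} or \eqref{eq:R}.
\end{proposition}
\begin{proof}
Suppose first that $x_i+x_j=0$ on $Y$ for some $i\ne j$. The other three coordinates then have sum zero, and so do their inverses. Their first two elementary symmetric functions vanish, so they are the three cube roots of one number. This is type \eqref{eq:L}. From now on assume that no such pair cancels on $Y$.

Let $W$ be the lattice of exponents of the monomials that are constant on $Y$. It is saturated, because $Y$ is irreducible. Its rank is at least $2$ by hypothesis, and at most $3$ because $Y$ is not a point. If the rank is $3$, then $Y$ is a coset of a one-dimensional subtorus, parametrized by $x_i=c_it^{m_i}$ with the $m_i$ not all equal. The terms with any given exponent must sum to zero. They therefore fall into a class of two and a class of three, and the class of two is a cancelling pair. Hence $W$ has rank $2$. The exponents of the monomials equal to $1$ on $Y$ now form a sublattice of finite index in $W$, so
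\begin{equation}\label{eq:constant}
 \text{every monomial that is constant on $Y$ is a root of unity.}
\end{equation}

Normalize the $x_i$ as rational functions on the smooth projective model of $Y$. For a point $v$ of that model, consider the order vector
\[
 (\ord_vx_0,\ldots,\ord_vx_4)\in\Q^5/\Q\one,\qquad \one=(1,1,1,1,1).
\]
A monomial is constant exactly when it has no zeros or poles. Thus the order vectors span the annihilator $V$ of $W$, and $\dim V=2$. Call $v$ a \emph{boundary point} if its order vector is nonzero. At a boundary point the least order occurs at least twice, since $\sum x_i=0$. The greatest order occurs at least twice, since $\sum x_i^{-1}=0$. Either there are three distinct orders, with multiplicities $2,1,2$, or there are two, with multiplicities $2$ and $3$.

\medskip\noindent\emph{Case 1: some boundary point $v$ has three distinct orders.}
Renumber so that
\[
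 \ord_vx_0=\ord_vx_1<\ord_vx_2<\ord_vx_3=\ord_vx_4,
\]
and put
\[
 F=-x_1/x_0,\qquad G=-x_3/x_4,\qquad H=x_0x_3/x_2^2 .
\]
Write $\sim$ for asymptotic equality at $v$. The equations of $\Sigma$ give $x_0+x_1\sim-x_2$ and $x_3^{-1}+x_4^{-1}\sim-x_2^{-1}$, that is,
\begin{equation}\label{eq:FG}
 1-F\sim-x_2/x_0,\qquad 1-G\sim-x_3/x_2 .
\end{equation}
In particular $F$ and $G$ are nonconstant, and $F(v)=G(v)=1$.

The exponents of the monomials of order zero at $v$ form a lattice of rank $3$ containing $W$. Any two of them are dependent modulo $W$. Hence $F^p=cG^q$ for some nonzero integers $p,q$ and a constant $c$. Evaluation at $v$ gives $c=1$. It follows that $(1-G)/(1-F)$ takes the value $p/q$ at $v$, and \eqref{eq:FG} yields
\[
 H(v)=p/q .
\]
So $H$ also has order zero at $v$, and $H^n=c'F^l$ for some integers $n\ne0$ and $l$. By \eqref{eq:constant}, the constant $c'$ is a root of unity. Evaluating at $v$ shows that the rational number $p/q$ is a root of unity. Thus $p=\pm q$.

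Now one of $F/G$ and $FG$ has $p$th power $1$. It is therefore constant, and equal to its value $1$ at $v$. After interchanging $x_3$ and $x_4$ if necessary, we have $x_0x_3=x_1x_4$. Call this product $P$. Then
\[
 0=P\sum_ix_i^{-1}=x_0+x_1+x_3+x_4+P/x_2=-x_2+P/x_2 .
\]
Hence $x_2^2=x_0x_3=x_1x_4$, which is type \eqref{eq:R}.

\medskip\noindent\emph{Case 2: every boundary point has two distinct orders.}
Each nonzero order vector is then a multiple of the indicator vector $\one_I$ of a two-element set $I$. As $\dim V=2$, two different sets $I,J$ occur, and $\one_I,\one_J$ form a basis of $V$. For $st\ne0$, the entries of $s\one_I+t\one_J$ are
\[
 s,\ s,\ t,\ t,\ 0\quad\text{if $I\cap J=\varnothing$},\qquad
 s+t,\ s,\ t,\ 0,\ 0\quad\text{otherwise}.
\]
Neither list consists of two values with multiplicities $2$ and $3$. So every order vector is a multiple of $\one_I$ or of $\one_J$. The order vectors sum to zero, since principal divisors have degree zero. Consequently there is a point $v$ whose order vector is a positive multiple of $\one_I$. Number the coordinates so that $I=\{0,1\}$. The two equations of $\Sigma$ give
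\begin{equation}\label{eq:case2}
 \frac{x_0}{x_1}(v)=-1,\qquad \frac{x_2+x_3+x_4}{x_3}(v)=0 .
\end{equation}

If $I\cap J=\varnothing$, the exponent of $x_0/x_1$ annihilates $V$. This monomial is then identically $-1$, contrary to our assumption.

Otherwise we may take $J=\{0,2\}$. The monomials $c=x_4/x_3$ and $d=x_0x_3/(x_1x_2)$ are constant, for the same reason. The first equation in \eqref{eq:case2} gives $(x_2/x_3)(v)=-1/d$, and the second then gives $1+c=1/d$. Therefore, on $Y$,
\[
 0=\sum_ix_i=\frac{d\,x_1x_2}{x_3}+x_1+x_2+\frac{x_3}d
 =\frac d{x_3}\Bigl(x_1+\frac{x_3}d\Bigr)\Bigl(x_2+\frac{x_3}d\Bigr).
\]
So $x_1/x_3$ or $x_2/x_3$ is constant. But the exponent of the first does not annihilate $\one_I$, and that of the second does not annihilate $\one_J$. Case~2 is impossible.
\end{proof}

\subsection{Points in one-dimensional subgroups}
We use the following theorem of Bombieri, Masser, and Zannier \cite[Theorem~1.7]{BMZ}.

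\begin{theorem}\label{thm:BMZ}
Let $X\subset\Gm^n$ be an irreducible variety of dimension $n-2$ defined over $\overline\Q$. Call an irreducible subvariety $Y\subset X$ torsion-anomalous if $\dim Y\ge1$ and $Y$ lies in an algebraic subgroup of dimension at most $\dim Y+1$. Outside the union of the torsion-anomalous subvarieties, only finitely many points of $X$ lie in algebraic subgroups of dimension $1$.
\end{theorem}

\begin{corollary}\label{cor:points}
There is a finite set $\mathcal E$ such that every point of $\Sigma$ lying in a one-dimensional algebraic subgroup belongs to $\mathcal E$ or to a curve of type \eqref{eq:L} or \eqref{eq:R}.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:BMZ} to each component $X$ of $\Sigma$. Proposition~\ref{prop:curves} describes the torsion-anomalous curves. It remains to see that $X$ itself does not lie in a subgroup $A$ of dimension at most $3$.

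Suppose that it does, and choose a monomial $\chi$ that is nonconstant on $X$. For all but finitely many roots of unity $\vartheta$, the fibre $X\cap\{\chi=\vartheta\}$ contains a curve. If $\vartheta^m=1$, that curve lies in the subgroup $A\cap\{\chi^m=1\}$, whose dimension is at most $2$. This produces infinitely many distinct curves, whereas Proposition~\ref{prop:curves} allows only finitely many.
\end{proof}

\section{Estimates in one variable}\label{sec:tools}
The first lemma is the usual compression of exponents, used at prime order in \cite{Cheng,HabGauss}. For composite $N$, a root-of-unity factor is needed, as in \cite{DH}. What matters here is that its order and the size of the exponents are bounded jointly.

\begin{lemma}[Compression]\label{lem:compress}
Let $(1,z_1,\ldots,z_4)$ be a tuple of roots of unity of exact order $N\ge2$. There are positive integers $r,B$, integers $b_i$ with $\max|b_i|=B$, $r$th roots of unity $\eta_i$, and an $N$th root of unity $\tau$, such that
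\[
 z_i=\eta_i\tau^{b_i}\quad(1\le i\le4),\qquad rB\le2N^{3/4}.
\]
\end{lemma}
\begin{proof}
Write $z_i=\zeta_N^{a_i}$ and put $s=\lfloor(N-1)^{1/4}\rfloor$, so that $s\ge N^{1/4}/2$. Divide $[0,1)^4$ into $s^4<N$ cubes. Two of the $N$ points $(qa_i/N)_i$ modulo $1$, with $0\le q<N$, share a cube. Hence there are $1\le q<N$ and integers $c_i\equiv qa_i\pmod N$ with $|c_i|\le2N^{3/4}$. Not all $c_i$ vanish, because the order is exactly $N$.

Let $r=\gcd(q,N)$. Then $b_i=c_i/r$ is an integer, and $(q/r)a_i\equiv b_i\pmod{N/r}$. Choose $t$ inverse to $q/r$ modulo $N/r$. Take $\tau=\zeta_N^t$ and $\eta_i=\zeta_N^{a_i-tb_i}$.
\end{proof}

\begin{lemma}[A nearby root]\label{lem:root}
Let $Q\in\C[T]$ have degree $D\ge1$, leading coefficient $c$, and at most five terms. Let $|\tau|=1$, and let $\gamma$ be a root of $Q$ nearest to $\tau$. Then
\[
 |Q(\tau)|\gg|c|\,D^{-8}\min(1,|\gamma-\tau|)^4 .
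\]
\end{lemma}
\begin{proof}
We may assume that $\rho=\min(1,|\gamma-\tau|)$ is positive. Apply to $Q$ the operator $\prod_d(T\,\frac{d}{dT}-d)$, where $d$ runs over the exponents of $Q$ other than $D$. The result is $cT^D$ times a positive integer. The operator has the form $\sum_{l\le4}e_lT^l(\frac d{dT})^l$ with $e_l\ll D^4$. Thus $|Q^{(l)}(\tau)|\gg|c|D^{-4}$ for some $0\le l\le4$.

On the other hand, $Q^{(l)}(\tau)/Q(\tau)$ is a sum of at most $D^l$ products of $l$ factors $(\tau-\gamma')^{-1}$, with $\gamma'$ a root of $Q$. Its modulus is at most $(D/\rho)^4$.
\end{proof}

Let $h$ denote the absolute logarithmic Weil height. We use two standard facts \cite[Chapter~1]{BG}. The heights of the roots of a nonzero integer polynomial sum to at most its logarithmic Mahler measure. An algebraic number $\beta\ne0$ satisfies Liouville's inequality $\log|\beta|\ge-[\Q(\beta):\Q]\,h(\beta)$.

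\begin{lemma}[The second equation]\label{lem:liouville}
Let $\eta_0,\ldots,\eta_4$ be $r$th roots of unity, and let $b_i$ be integers with $|b_i|\le B$. Suppose that $Q(T)=\sum\eta_iT^{b_i}$ is not the zero Laurent polynomial, and let $\gamma\ne0$ be a root. Put $K=\Q(\zeta_r)$ and $e=[K(\gamma):K]$. Then
\[
 e\le2B,\qquad e\,h(\gamma)\le\log5,
\]
and $\beta=\sum\eta_i^{-1}\gamma^{-b_i}$ either vanishes or satisfies $|\beta|\ge5^{-4rB}$.
\end{lemma}
\begin{proof}
The polynomial $T^BQ$ has degree at most $2B$, which bounds $e$. Its norm from $K$ to $\Q$ is an integer polynomial, and a product of $[K:\Q]$ factors. Each factor has Mahler measure at most $5$ and has at least $e$ roots conjugate to $\gamma$. This gives $e\,h(\gamma)\le\log5$.

Next, $h(\beta)\le\log5+2B\,h(\gamma)$, and $\beta$ has degree at most $re$. Therefore
\[
 [\Q(\beta):\Q]\,h(\beta)\le re\log5+2rB\,e\,h(\gamma)\le4rB\log5 .\qedhere
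\]
\end{proof}

\begin{lemma}[Distance to a root of unity]\label{lem:baker}
Let $\gamma$ be an algebraic number of degree $d$, with $d\,h(\gamma)\le H$ and $H\ge1$. If $N\ge2$ and $\tau\ne\gamma$ is an $N$th root of unity, then
\[
 -\log\min(1,|\gamma-\tau|)\ll d^2H\log(2d)\log N .
\]
\end{lemma}
\begin{proof}
We may assume that $\gamma\ne1$ and $|\gamma-\tau|<1/2$. Write $\tau=\zeta_N^j$ with $|j|\le N/2$. Choose $\log\gamma$ within $2|\gamma-\tau|$ of $2\pi ij/N$, and put $\log(-1)=\pi i$. Then
\[
 \Lambda=N\log\gamma-2j\log(-1)\quad\text{satisfies}\quad0<|\Lambda|\le2N|\gamma-\tau| .
\]
Matveev's theorem \cite[Corollary~2.3]{Matveev} applies to a nonzero form in nonzero logarithms of two numbers $\beta_1,\beta_2$ from a field of degree $d$, with integer coefficients bounded by $N$. It gives
\[
 \log|\Lambda|\ge-c\,d^2A_1A_2\log(2d)\log(2N)
\]
whenever $A_i\ge\max\{d\,h(\beta_i),|\log\beta_i|,0.16\}$, with $c$ absolute. Take $A_1=H+5$ and $A_2=\pi$.
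\end{proof}

\section{From a very small sum to a pentagon}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Divide all five roots by $z_0$, and replace $N$ by the exact order of the resulting tuple. This preserves the hypotheses and can only strengthen the conclusion. If $N=1$ the sum is $5$, so assume $N\ge2$. Put $S=\sum z_i$ and $L=N^{3/4}$, and suppose that
\[
 0<|S|<e^{-CL}.
\]
We show that the tuple is symmetric, provided that the absolute constant $C$ is large enough.

Apply Lemma~\ref{lem:compress}, and set $\eta_0=1$, $b_0=0$. The Laurent polynomial $Q(T)=\sum\eta_iT^{b_i}$ satisfies $Q(\tau)=S$. After like terms are collected, each nonzero coefficient is a sum of at most five $r$th roots of unity. By the norm bound, it has modulus at least $5^{-r}\ge5^{-2L}$. In particular $Q$ has at least two terms.

Multiply $Q$ by a power of $T$ to obtain a polynomial with nonzero constant term. Its degree is at most $2B\le4L$. Lemma~\ref{lem:root} supplies a root $\gamma\ne0$ with
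\[
 |\gamma-\tau|\ll L^2\,5^{L/2}e^{-CL/4}.
\]
Put $x_i=\eta_i\gamma^{b_i}$. Since $|b_i|\le2L$, for large $C$ we have
\begin{equation}\label{eq:close}
 \max_i|x_i-z_i|\le e^{-CL/5}.
\end{equation}
By construction $\sum x_i=0$. Also $\sum z_i^{-1}=\overline S$, so \eqref{eq:close} gives
\[
 \Bigl|\sum_ix_i^{-1}\Bigr|\le|S|+10e^{-CL/5}<5^{-8L}\le5^{-4rB}.
\]
Lemma~\ref{lem:liouville} forces $\sum x_i^{-1}=0$. Thus $x=(x_0:\cdots:x_4)$ is an algebraic point of $\Sigma$. It lies in the one-dimensional algebraic subgroup
\[
 \{(\vartheta_0T^{b_0}:\cdots:\vartheta_4T^{b_4}):\ \vartheta_i^r=1,\ T\in\C^\times\}.
\]
Corollary~\ref{cor:points} leaves three possibilities.

Suppose that $x\in\mathcal E$. As $S\ne0$, we have $x_i\ne z_i$ for some $i$. Since $x_0=1$, the number $x_i$ belongs to a fixed finite set of algebraic numbers. Lemma~\ref{lem:baker} gives $|x_i-z_i|\ge N^{-O(1)}$, which contradicts \eqref{eq:close} for large $C$.

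So $x$ lies on a curve of type \eqref{eq:L} or \eqref{eq:R}. The multiplicative equations of these curves have the form $x^w=\vartheta$, with $\sum|w_i|\le4$ and $\vartheta^6=1$. For each such equation, $z^w/\vartheta$ is a $6N$th root of unity within $O(e^{-CL/5})$ of $1$. For large $C$ it must equal $1$. Hence $z$ satisfies the same multiplicative equations as $x$. Type \eqref{eq:L} would give $S=0$. We are left with type \eqref{eq:R}, and $z$ is symmetric.
\end{proof}

\section{What remains of the symmetric case}\label{sec:symmetric}
On a symmetric tuple the two equations of $\Sigma$ coincide, so Lemma~\ref{lem:liouville} gives no information. Linear forms in logarithms still handle the pairs that compress unusually well.

\begin{proposition}\label{prop:short}
Let $p>5$ be prime, let $(a,b)\not\equiv(0,0)\pmod p$, and put $\ell=\ell_p(a,b)$. Then
\[
 |\alpha_p(a,b)|\ge\exp\{-C\ell^2(\log p)^2\}
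\]
with an absolute constant $C$.
\end{proposition}
\begin{proof}
Write $(a,b)\equiv t(u,v)$ with $\max(|u|,|v|)=\ell$. Then $\alpha_p(a,b)=Q(\tau)$, where
\[
 Q(T)=1+T^u+T^{-u}+T^v+T^{-v},\qquad\tau=\zeta_p^t .
\]
This value is nonzero, since the length of a vanishing sum of $p$th roots of unity is divisible by $p$. The polynomial $T^\ell Q$ has degree $2\ell$ and a positive integral leading coefficient. By Lemma~\ref{lem:liouville} with $r=1$, its root $\gamma$ nearest to $\tau$ has degree $d\le2\ell$ and satisfies $d\,h(\gamma)\le\log5$. Now apply Lemmas~\ref{lem:root} and~\ref{lem:baker}, using $\ell\le2\sqrt p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduction}]
For $p>5$ no five-term sum vanishes. If $p$ is large, Theorem~\ref{thm:lower} shows that a sum of modulus less than $\exp(-\varepsilon p)$ is symmetric. It is then a root of unity times some $\alpha_p(a,b)$, with $(a,b)\not\equiv(0,0)$. Proposition~\ref{prop:short} gives $\varepsilon p\le C\ell_p(a,b)^2(\log p)^2$, which is the first assertion.

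The pairs omitted from Cheng's conjecture have $\ell_p(a,b)\le1$, so they do not occur. The conjecture therefore implies $f(5,p)\ge\exp(-o(p))$. The converse is immediate.
\end{proof}

\section{A construction at every order}\label{sec:upper}
We perturb the degenerate configuration $\omega,\overline\omega,1,1,-1$. An exact identity separates the parameters. We then choose them greedily, in the manner of Bambah and Chowla's argument on gaps between sums of two squares \cite{BC}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $N$ be large, and put $\theta=\pi/N$ and $\xi=e^{i\theta}$. If $j\equiv N\pmod2$, then $-\xi^j$ is an $N$th root of unity. Take integers $m\equiv x\equiv N\pmod2$ and an even integer $w$. The negatives of
\begin{equation}\label{eq:five}
 \xi^m,\quad\xi^{-m},\quad\xi^{w+x},\quad\xi^{w-x},\quad\xi^{2w+N}
\end{equation}
are then $N$th roots of unity. Put $g(y)=2-2\cos y\theta$. Since $1+\xi^{2w}=2\xi^w\cos w\theta$, the sum of the numbers \eqref{eq:five} is
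\begin{equation}\label{eq:identity}
 S=\epsilon-\bigl(g(x)-g(w)\bigr)\xi^w,\qquad\epsilon=1+2\cos m\theta .
\end{equation}
For $0<y\le N/2$ we have $g(y)\asymp y^2/N^2$ and $g'(y)\asymp y/N^2$.

Choose $m\equiv N\pmod2$ with $1\le2N/3-m<3$. Then $\epsilon>0$ and $\epsilon\asymp N^{-1}$. The least positive solution of $g(x_0)=\epsilon$ satisfies $x_0\asymp N^{1/2}$. Choose $x\equiv N\pmod2$ with $1\le x-x_0<3$. Then
\[
 g(x)-\epsilon>0,\qquad g(x)-\epsilon\asymp N^{-3/2}.
\]
The choice $w=0$ now gives five distinct symmetric roots with $|S|\asymp N^{-3/2}$.

To do better, let $w_0$ be the least positive solution of $g(w_0)=g(x)-\epsilon$, so that $w_0\asymp N^{1/4}$. Choose an even $w$ with $0\le w-w_0<2$, and put $\rho=g(x)-g(w)$. Then
\[
 |\epsilon-\rho|=g(w)-g(w_0)\ll N^{-7/4},\qquad\rho\asymp N^{-1}.
\]
By \eqref{eq:identity},
\[
 |S|\le|\epsilon-\rho|+\rho\,|1-\xi^w|\ll N^{-7/4},\qquad
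 |\operatorname{Im}S|=\rho\sin w\theta\gg N^{-7/4}.
\]
Thus $|S|\asymp N^{-7/4}$.

As $N\to\infty$, the points \eqref{eq:five} tend to $\omega,\overline\omega,1,1,-1$. They are distinct, because $x\ne0$. A reflection preserving them must preserve the two points near $1$, so it is close to complex conjugation. It therefore interchanges $\xi^m$ and $\xi^{-m}$, and is exactly complex conjugation. But the only point near $-1$ is $-\xi^{2w}$, which is not real. Hence the configuration is not symmetric.

Finally let $k>5$. Choose $n\equiv N\pmod2$ with $|n-N/2|\le1$. Adjoin $\lfloor(k-5)/2\rfloor$ copies of the pair $\xi^n,\xi^{-n}$ and, if $k$ is even, the point $\xi^N=-1$. This adds to $\epsilon$ a real number of the form $O_k(1/N)$ if $k$ is odd, and $-1+O_k(1/N)$ if $k$ is even. We can again arrange that $\epsilon>0$ and $\epsilon\asymp_kN^{-1}$, by taking $m$ near $2N/3$ in the first case and near $N/2$ in the second. The estimates for $S$ are unchanged.
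\end{proof}

\section{Limitations and open cases}\label{sec:limits}

\paragraph{The symmetric family.}
We do not prove $f(5,N)\ge\exp(-o(N))$, because symmetric sums are excluded from Theorem~\ref{thm:lower}. At prime order, Corollary~\ref{cor:reduction} confines the difficulty to pairs with $\sqrt p/\log p\ll_\varepsilon\ell_p(a,b)\le2\sqrt p$, but typical pairs lie in this range. For them Proposition~\ref{prop:short} gives the exponent $p(\log p)^2$, which is worse than the norm bound. A saving of slightly more than $(\log p)^2$ in that proposition would settle Cheng's conjecture, and with it the subexponential problem for five terms at prime order.

\paragraph{Exponents and longer sums.}
The exponent $3/4$ comes from the pigeonhole principle in four variables, and the lower bound is far from the expected polynomial one. We have not computed $C$, which depends on the finite set $\mathcal E$. The lemmas of Section~\ref{sec:tools} have analogues for $k$ terms, with $N^{1-1/(k-1)}$ in place of $N^{3/4}$, but Proposition~\ref{prop:curves} is special to five. For longer sums the exceptional families are more numerous: they include the product of a symmetric sum with an arbitrary sum. We make no claim about their classification.

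\begin{thebibliography}{99}
\bibitem{BC} R.~P. Bambah and S.~Chowla, \emph{On numbers which can be expressed as a sum of two squares}, Proc. Nat. Inst. Sci. India \textbf{13} (1947), 101--103.
\bibitem{Barber} B.~Barber, \emph{Small sums of five roots of unity}, Bull. London Math. Soc. \textbf{55} (2023), 1890--1906.
\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem{BMZ} E.~Bombieri, D.~Masser, and U.~Zannier, \emph{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007), no.~19, Art. ID rnm057.
\bibitem{Cheng} Q.~Cheng, \emph{Small sums of roots of unity: polylogarithmic exceptional sets and conditional separation}, arXiv:2610.27231.
\bibitem{Dimitrov} V.~Dimitrov, \emph{Convergence to the Mahler measure and the distribution of periodic points for algebraic Noetherian $\Z^d$-actions}, arXiv:1611.04664.
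\bibitem{DH} V.~Dimitrov and P.~Habegger, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory \textbf{18} (2024), 1945--2001.
\bibitem{Hab} P.~Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. \textbf{24} (2018), 1633--1675.
\bibitem{HabGauss} P.~Habegger, \emph{The norm of Gaussian periods}, Q. J. Math. \textbf{69} (2018), 153--182.
\bibitem{Kalogirou} A.~Kalogirou, \emph{Small sums of roots of unity}, arXiv:2607.06098.
\bibitem{KL} S.~V. Konyagin and V.~F. Lev, \emph{On the distribution of exponential sums}, Integers \textbf{0} (2000), A01.
\bibitem{LSV} D.~Lind, K.~Schmidt, and E.~Verbitskiy, \emph{Homoclinic points, atoral polynomials, and periodic points of algebraic $\Z^d$-actions}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1060--1081.
\bibitem{Matveev} E.~M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II}, Izv. Math. \textbf{64} (2000), 1217--1269.
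\bibitem{Myerson} G.~Myerson, \emph{How small can a sum of roots of unity be?}, Amer. Math. Monthly \textbf{93} (1986), 457--459.
\bibitem{Tao} T.~Tao, \emph{How small can a sum of a few roots of unity be?}, MathOverflow, 2010.
\end{thebibliography}
\end{document}
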